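# A non-central limit theorem for stochastic homogenization in dimension $d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fluctuations for the operator $-\nabla\cdot a_0(G(\cdot/\varepsilon))\nabla$, where $G$ is a vector-valued Gaussian field with correlations of order $|x|^{-\beta}$, $\beta<d$. When the known Gaussian scaling limit vanishes, the size and law of the fluctuations were known only for $d=1$. We show that the role of the Hermite rank is played by the order $k$ to which the homogenized matrix responds to a constant shift of $G$. If $k\beta<\min(d,\beta+2)$, the fluctuations divided by $\varepsilon^{k\beta/2}$ converge to a $k$-fold Wiener–Itô integral. The threshold $\beta+2$ is sharp. For $\beta>d-2$, and so always in the plane, we determine the limit for every rank.

## 1. The problem and the results

### Setting

Let $d\ge2$, $0<\beta<d$ and $\langle x\rangle=1+|x|$. Let $G$ be a centered stationary $\mathbb R^\kappa$-valued Gaussian field on $\mathbb R^d$ with covariance $c(x)=\mathbb E[G(x)\otimes G(0)]$. Put $a=a_0(G)$. We assume the following.

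* **(H1)** The map $a_0:\mathbb R^\kappa\to\mathbb R^{d\times d}$ is smooth, with bounded derivatives of all orders. It satisfies $|a_0\xi|\le|\xi|$ and $\xi\cdot a_0\xi\ge\lambda|\xi|^2$ for some $\lambda>0$.
* **(H2)** $|c|\asymp\langle x\rangle^{-\beta}$, $|\nabla c|\lesssim\langle x\rangle^{-\beta-1}$, and $c=c_0*c_0$ with $|c_0|\lesssim\langle x\rangle^{-(d+\beta)/2}$.
* **(H3)** $c(x)=\int e^{ix\cdot\xi}S(\xi)\,d\xi$, where $S$ is continuous away from $0$ and, for $\xi\neq0$,
$$|S(\xi)|\lesssim\omega(\xi):=|\xi|^{\beta-d}\langle\xi\rangle^{-\beta-1},\qquad \varepsilon^{d-\beta}S(\varepsilon\xi)\xrightarrow[\varepsilon\to0]{}S_0(\xi).$$

Conditions (H1) and (H2) describe the class of [DFG, Definition 1.1], with smooth $a_0$. Condition (H3) is a spectral regular variation condition. An example is $S=|\xi|^{\beta-d}e^{-|\xi|^2}I$. We assume neither symmetry nor small contrast.

Let $\phi_i$ be the correctors: $\nabla\phi_i$ is stationary, centered and square integrable, and $\Phi_i=e_i+\nabla\phi_i$ satisfies $\nabla\cdot a\Phi_i=0$. Let $\Phi$ be the matrix with columns $\Phi_i$. The homogenized matrix and the homogenization commutator are
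$$\bar a=\mathbb E[a\Phi],\qquad \Xi=(a-\bar a)\Phi .$$

We consider two types of *observable* $F_\varepsilon$, each with a matrix-valued *profile* $w$.

* **(A)** $F_\varepsilon=\int w(x):\Xi(x/\varepsilon)\,dx$, with $w\in C_c^\infty$.
* **(B)** $F_\varepsilon=\int g\cdot(\nabla u_\varepsilon-\mathbb E\nabla u_\varepsilon)$, where $f,g\in C_c^\infty(\mathbb R^d)^d$ and $-\nabla\cdot a(\cdot/\varepsilon)\nabla u_\varepsilon=\nabla\cdot f$. The profile is $w=\nabla\bar v\otimes\nabla\bar u$, where $-\nabla\cdot\bar a\nabla\bar u=\nabla\cdot f$ and $-\nabla\cdot\bar a^T\nabla\bar v=\nabla\cdot g$. All gradients lie in $L^2(\mathbb R^d)$.

Finite linear combinations are also called observables. The limit theorems below therefore hold jointly.

### Previous results

In dimension one, $\Xi=\bar a(1-\bar a/a)$ is a pointwise function of $G$, so the classical theory [DM, T, BM] applies. Bal, Garnier, Motsch and Perrier [BGMP] treated Hermite rank one. Gu and Bal [GB] treated rank two, and Lechiheb, Nourdin, Zheng and Haouala [LNZH] treated all ranks. Nualart and Zheng [NZ] treated the central regime.

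For $d\ge2$, $\Xi$ is a non-local, non-explicit function of $G$. Building on [GNO, DGO, DO], Duerinckx, Fischer and Gloria [DFG] proved that $\varepsilon^{-\beta/2}F_\varepsilon$ has a Gaussian limit, and that this limit can vanish. It does so, for instance, whenever $a_0$ is even.

This degenerate case is pointed out in [DFG, §1.2], in [DGO, Remark 2.1], and after Theorem 1 of [GNO]. For $d\ge2$ these papers give only upper bounds in that case. To my knowledge, no non-trivial limit law was known for it.

### New results

For $t\in\mathbb R^\kappa$, let $\bar a(t)$ be the homogenized matrix of $a_0(G+t)$. It is smooth in $t$ (see §3). Define the **rank** of the medium as the least $|\alpha|\ge1$ with $\partial^\alpha\bar a(0)\ne0$, or $\infty$ if there is none. For $d=1$ this is the Hermite rank of $1/a_0$.

Fix an integer $k\ge1$ not exceeding the rank, and put
$$P(t)=\sum_{|\alpha|=k}\frac{\partial^\alpha\bar a(0)}{\alpha!}t^\alpha=\sum_{l_1,\dots,l_k}P_{l_1\dots l_k}t_{l_1}\cdots t_{l_k},$$
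with coefficients symmetric in the indices $l_j$. Let $H(x)={:}P(G(x)){:}$ be the corresponding Wick polynomial, and set
$$M_\varepsilon=\int w(x):H(x/\varepsilon)\,dx .$$

**Theorem 1 (reduction principle).** For every observable and every $\delta>0$,
$$\|F_\varepsilon-M_\varepsilon\|_{L^2(\Omega)}\lesssim_\delta\varepsilon^{\frac12\min\{(k+1)\beta,\ \beta+2,\ d\}-\delta},\qquad 0<\varepsilon\le1.$$

**Theorem 2 (limit laws).** The following limits hold in law, with convergence of variances.

**(a)** If $k\beta<\min(d,\beta+2)$, then
$$\varepsilon^{-k\beta/2}F_\varepsilon\to\sum_{l_1,\dots,l_k}\int \hat w(-\xi_1-\dots-\xi_k):P_{l_1\dots l_k}\;Z_{l_1}(d\xi_1)\cdots Z_{l_k}(d\xi_k).$$
Here $Z$ is the vector-valued Gaussian random spectral measure with matrix spectral measure $S_0(\xi)d\xi$. The limit is non-zero and non-Gaussian if $k\ge2$, $S_0$ is positive definite, and $w:P\not\equiv0$.

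**(b)** If $\beta>d-2$ and $k\beta=d$, then $(\varepsilon^{d}|\log\varepsilon|)^{-1/2}F_\varepsilon\to\mathcal N(0,\int w:\mathcal Q_c:w)$, with $\mathcal Q_c$ given by (11).

**(c)** If $\beta>d-2$ and $k\beta>d$, then $\varepsilon^{-d/2}F_\varepsilon\to\mathcal N(0,\int w:\mathcal Q:w)$, with $\mathcal Q$ given by (12). Moreover $\mathcal Q\neq0$ if $a_0$ is scalar and non-constant, $S$ is positive definite, and $G$ has $C^1$ paths.

**Theorem 3 (all ranks occur).** Suppose $c(0)$ is invertible. Let $P_*\neq0$ be a matrix-valued homogeneous polynomial of degree $k$. For every small $\tau>0$, some $a_0$ has rank $k$ and $P=\tau P_*$. If $P_*$ is symmetric, $a_0$ can be taken symmetric.

**Theorem 4 (sharpness).** For all $d\ge2$, $\beta\in(0,d)$ and $k\ge2$, there are a symmetric medium of rank $k$ satisfying (H1)–(H3) and an observable whose first Wiener chaos has norm $\gtrsim\varepsilon^{1+\beta/2}$ for small $\varepsilon$. Consequently:

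* the exponent $\beta+2$ in Theorem 1 cannot be increased;
* the variance asymptotics in (a) fail for this medium when $\beta+2\le k\beta<d$;
* those in (b) and (c) fail for it when $\beta<d-2$.

Theorem 2 covers every case except $\beta\le d-2$ with $k\beta\ge\beta+2$. There Theorem 1 gives $\|F_\varepsilon\|_{L^2}\lesssim\varepsilon^{1+\beta/2-\delta}$, and Theorem 4 shows that this exponent is optimal. We do not identify the limit law in that range.

### Method and credit

We follow the scheme that Major [M] uses for pointwise functions of vector-valued Gaussian fields. One reduces to the lowest Wick polynomial, writes it as a multiple integral against a vector-valued random spectral measure, and rescales the matrix spectral measure.

The new difficulty is the reduction, because no Hermite expansion of $\Xi$ is available. We show that on large scales the Malliavin derivative of $\Xi$ agrees with its derivative in the shift $t$. This drives an induction on spectral measures that gains an exponent $\beta/2$ at each step.

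Reading a rank from derivatives in a shift appears in [HH] for moving averages and in [MM] for cluster counts of the free field. The inductive use of the Poincaré inequality resembles [LOTT].

## 2. Notation and quoted tools

Put $R=1/\varepsilon\ge1$, $\psi_R=R^{-d}\psi(\cdot/R)$ and $\hat\psi(\xi)=\int e^{-ix\cdot\xi}\psi$. We write $A\preceq R^{-s}$ if $A\lesssim_\delta R^{-s+\delta}$ for every $\delta>0$. Set
$$[h]_p(x)=\|h\|_{L^p(B_1(x))},\quad \|h\|_{p,q}=\|[h]_2\|_{L^p(\mathbb R^d;L^q(\Omega))},\quad N_p(h)=\|[h]_1\|_{L^p(\mathbb R^d;L^2(\Omega))}.$$

**Gaussian calculus** (see [NP]). Realize $G=\mathsf CW$, where $W$ is an $\mathbb R^\kappa$-valued white noise and $\mathsf C$ is the Fourier multiplier $(2\pi)^{d/2}S^{1/2}$. A *stationary* field is a shift-covariant function of $W$. The shifts act ergodically.

Let $D$ be the Malliavin derivative with respect to $G$. It is a closed operator with values in $\mathbb H=L^2(\Omega;\mathfrak H)$, where
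$$\|h\|_{\mathfrak H}^2=\iint h(x)\cdot c(x-y)h(y)\,dx\,dy=\int|S^{1/2}\hat h|^2.$$
The Gaussian Poincaré and Hardy–Littlewood–Sobolev inequalities give
$$\operatorname{Var}F\le\|DF\|_{\mathbb H}^2,\qquad \|h\|_{\mathbb H}\lesssim N_{p_0}(h),\quad\text{where } d/p_0=d-\beta/2. \tag{1}$$

**Solution operators.** For $h\in L^2(\mathbb R^d)^d$, let $Th$ be the $L^2$ gradient field with $\nabla\cdot(aTh+h)=0$. For stationary square-integrable $h$, let $\mathsf Th$ be the centered stationary gradient field solving the same equation.

Every centered, stationary, square-integrable, divergence-free field $Q$ equals $\nabla\cdot\sigma$ for a skew-symmetric matrix field $\sigma$. One takes
$$\nabla\sigma_{jm}=\mathsf T^I(Q_me_j-Q_je_m), \tag{2}$$
where $\mathsf T^I$ is the operator $\mathsf T$ for $a=I$, a bounded Fourier multiplier. Let $\sigma_i$ correspond to $Q_i=a\Phi_i-\bar ae_i$.

All potentials are normalized to have mean zero on $B_1$. A star refers to the medium $a^T$, whose homogenized matrix is $\bar a^T$. Define
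$$\mathcal R_i[\psi]=\phi_i\nabla\psi+T\big((a\phi_i-\sigma_i)\nabla\psi\big),\qquad \Psi_{l,ji}=\Phi_j^*\cdot\partial_la\,\Phi_i,$$
where $\partial_la=(\partial_la_0)(G)$. We have
$$\psi(a-\bar a)e_i=\nabla\cdot(\psi\sigma_i)-a\nabla(\psi\phi_i)+(a\phi_i-\sigma_i)\nabla\psi,$$
and the first term on the right is divergence-free. Hence
$$\psi e_i+T(\psi(a-\bar a)e_i)=\psi\Phi_i+\mathcal R_i[\psi]. \tag{3}$$

We quote two results, both valid under (H1) and (H2).

**Annealed Calderón–Zygmund estimate** ([DO]; [DFG, Proposition 2.5]). For $1<p<\infty$ and $1<q<q'<\infty$,
$$\|Th\|_{p,q}\lesssim\|h\|_{p,q'}. \tag{4}$$
The constant depends on $a_0$ only through $\lambda$ and $\|a_0\|_{W^{2,\infty}}$.

**Derivative of the commutator** ([DFG, proof of Proposition 3.1, Step 1]). For $\psi\in C_c^\infty$,
$$D_l\int\psi\,\Xi_{ji}=\psi\Psi_{l,ji}+\mathcal R_j^*[\psi]\cdot\partial_la\,\Phi_i . \tag{5}$$

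## 3. Spectral measures of stationary fields

For $p=1,2$, let $\mathcal M_p$ be the class of stationary fields $X$ such that $[X]_p(0)$ has all moments. Thus $\mathcal M_2\cdot\mathcal M_2\subset\mathcal M_1$.

Each $X\in\mathcal M_1$ has a spectral representation $X=\int e^{ix\cdot\xi}Z_X(d\xi)$ as a stationary random distribution. Its spectral measure is $\mu_X(A)=\mathbb E|Z_X(A)|^2$, and
$$\mathbb E\Big|\int\psi X\Big|^2=\int|\hat\psi|^2d\mu_X .$$
Testing with modulated bump functions shows that $\sup_\xi\mu_X(B_1(\xi))<\infty$. By ergodicity, $Z_X(\{0\})=\mathbb EX$.

For $s\ge0$, define the vector space
$$\mathcal O(s)=\{X\in\mathcal M_1:\ \mu_X(B_{1/R})\preceq R^{-2s}\}.$$
Then $\mathcal O(0)=\mathcal M_1$. A field $X\in\mathcal M_1$ lies in $\mathcal O(s)$ if $\|\int\psi_RX\|_{L^2}\preceq R^{-s}$ for all $\psi\in C_c^\infty$.

**Lemma 1 (gain of $\beta/2$).** Suppose $\psi$ and all its derivatives are $O(\langle x\rangle^{-d-1})$. If $X\in\mathcal O(s)$ is $\mathbb R^\kappa$-valued, then
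$$\|\psi_RX\|_{\mathbb H}\preceq R^{-\min(s+\beta/2,\ d/2)}.$$
If $2s+\beta>d$, then $\int\omega\,d\mu_X<\infty$ and $\|\psi_RX\|_{\mathbb H}\lesssim R^{-d/2}$.

*Proof.* The spectral representation gives $\|\psi_RX\|_{\mathbb H}^2\lesssim\int I_R\,d\mu_X$, where
$$I_R(\xi)=\int\omega(\eta)|\hat\psi(R(\eta-\xi))|^2d\eta .$$
The function $\hat\psi$ decays rapidly. By rescaling, $\int\omega(\eta)\langle R(\eta-\xi)\rangle^{-d-1}d\eta\lesssim R^{-\beta}$ uniformly in $\xi$.

Let $|\xi|\ge1/R$. The region $|\eta-\xi|\le|\xi|/2$ contributes $O(R^{-d}\omega(\xi))$ to $I_R(\xi)$. Its complement contributes $O(R^{-\beta}(R|\xi|)^{-d-1})$, which is also $O(R^{-d}\omega(\xi))$. Thus, for all $\xi$,
$$I_R(\xi)\lesssim\min\{R^{-\beta},R^{-d}\omega(\xi)\}. \tag{6}$$
The integral of $\omega$ against $\mu_X$ over $|\xi|\ge1$ is finite. Summing over dyadic $r\in[1/R,1]$ gives
$$\int I_R\,d\mu_X\lesssim_\delta R^{-d}\Big(1+\sum_r r^{\beta-d+2s-\delta}\Big).$$
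This proves the norm bounds. If $2s+\beta>d$, then $\mu_X(\{0\})=0$, and the same dyadic sum shows that $\int\omega\,d\mu_X<\infty$. ∎

Every profile $w$ satisfies the decay hypothesis, since $\nabla\bar u$, $\nabla\bar v$ and their derivatives are $O(\langle x\rangle^{-d})$.

**Lemma 2 (growth of potentials).** Let $X=\nabla\varphi$ be centered, stationary and square integrable. Then $\mathbb E[\varphi]_2(x)^2=o(|x|^2)$ as $|x|\to\infty$. If also $X\in\mathcal M_2\cap\mathcal O(s)$ with $s\le1$, then for each $\delta>0$ there is $q>2$ with
$$\|[\varphi]_2(x)\|_{L^q}\lesssim\langle x\rangle^{1-s+\delta}.$$

*Proof.* Let $m(x)$ be the average of $\varphi$ on $B_1(x)$. Then $m(0)=0$, and $[\varphi]_2\lesssim[X]_2+|m|$ by the Poincaré inequality on balls. Since $X$ is curl-free and centered, $Z_X(d\xi)$ is parallel to $\xi$ and has no atom at $0$. Hence
$$\mathbb E\,m(x)^2\le\int\frac{|e^{ix\cdot\xi}-1|^2}{|\xi|^2}\mu_X(d\xi).$$
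This is $o(|x|^2)$ by dominated convergence. If $X\in\mathcal O(s)$, a dyadic decomposition bounds it by $C_\delta\langle x\rangle^{2-2s+\delta}$.

For $X\in\mathcal M_2$, integrating $\nabla m$ along a segment gives $\|m(x)\|_{L^4}\lesssim|x|$. Now interpolate between $L^2$ and $L^4$. ∎

**Lemma 3.** For $2\le q<q'$, we have $\|[\mathsf Th]_2(0)\|_{L^q}\lesssim\|[h]_2(0)\|_{L^{q'}}$, with the same uniformity as in (4).

*Proof.* Write $\nabla z=\mathsf Th$ and $a\nabla z+h=m+\nabla\cdot\varsigma$. Here $m$ is the expectation, so $|m|^2\lesssim\mathbb E|h|^2$, and $\varsigma$ is given by (2).

Let $\chi$ be a smooth cutoff at scale $R$ that equals $1$ on $B_{2R}$. Since $\nabla\cdot(\chi\varsigma)$ is divergence-free,
$$\nabla(\chi z)=T(\chi(h-m))-T((az-\varsigma)\nabla\chi).$$
By Lemma 2 and the energy estimate, the last term has squared $L^2(\Omega\times\mathbb R^d)$ norm $o(R^d)$.

Use $\min(A+B,L)^q\lesssim A^q+L^{q-2}B^2$, average over $B_R$, and apply (4) with $p=q$. This gives
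$$\mathbb E\min([\nabla z]_2(0),L)^q\lesssim\|[h]_2(0)\|_{L^{q'}}^q+L^{q-2}o(1).$$
Let $R\to\infty$, and then $L\to\infty$. ∎

**Derivatives in the shift.** Attach a subscript $t$ to objects built from $a_t=a_0(G+t)$. Then
$$T_t-T_{t'}=T_t(a_t-a_{t'})T_{t'},$$
and likewise for $\mathsf T_t$. The map $t\mapsto a_t$ is smooth in $L^\infty$, and (4) and Lemma 3 are uniform in $t$. So both operators are smooth in $t$, as maps from stochastic exponent $q'$ to any smaller exponent $q\ge2$. Their derivatives are finite sums of products $T(\partial^{\gamma_1}a)T\cdots(\partial^{\gamma_r}a)T$, which obey the same estimates.

It follows that $\bar a(t)$ is smooth. The fields $\nabla\phi_{t,i}=\mathsf T_t(a_te_i)$, $Q_t$, $\nabla\sigma_t$ and $\Xi_t$ are smooth in $t$ with values in $\mathcal M_2$, and $\Psi_t$ is smooth with values in $\mathcal M_1$.

A superscript $\alpha$ will denote $\partial_t^\alpha$ at $t=0$, and $1_l$ is the $l$-th unit multi-index. All the fields $\nabla\phi^\alpha$, $Q^\alpha$ and $\Xi^\alpha$ are centered.

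## 4. The reduction principle

For $n\ge0$ and $s\in[0,1]$, let $A(n,s)$ be the statement
$$\Xi^\gamma,\ \Xi^{*\gamma}\in\mathcal O(s)\quad\text{for all }|\gamma|\le n.$$

**Lemma 4.** Assume $A(n,s)$ and let $|\alpha|\le n$. The following hold, as do their analogues for $a^T$.

1. Let $|\nabla\psi|\lesssim\langle x\rangle^{-d-1}$, $1<p<\infty$ and $\delta>0$. For some $q>2$,
$$\|\mathcal R^\alpha[\psi(\cdot/R)]\|_{p,q}\lesssim R^{d/p-s+\delta}.$$
2. For $\psi\in C_c^\infty$,
$$\Big\|D\int\psi_R\Xi^\alpha-\psi_R\Psi^\alpha\Big\|_{\mathbb H}\preceq R^{-\beta/2-s}.$$
3. $\Psi_l^\alpha-\Xi^{\alpha+1_l}-\bar a^{\alpha+1_l}\in\mathcal O(s)$.

*Proof.* We first bound the correctors. The flux $Q_t=\Xi_t+\bar a(t)\nabla\phi_t$ is divergence-free. Differentiating in $t$ gives
$$\nabla\cdot(\bar a\nabla\phi^\gamma+h)=0,\qquad h=\Xi^\gamma+\sum_{\gamma'<\gamma}\binom\gamma{\gamma'}\bar a^{\gamma-\gamma'}\nabla\phi^{\gamma'}.$$
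So $\nabla\phi^\gamma$ is the image of $h$ under the bounded multiplier $-\xi\otimes\xi/(\xi\cdot\bar a\xi)$. By induction, $\nabla\phi^\gamma\in\mathcal O(s)$ for $|\gamma|\le n$. The same follows for $Q^\gamma$ and, by (2), for $\nabla\sigma^\gamma$.

Lemma 2 now gives, for each $\delta>0$ and some $q>2$,
$$\|[(\phi^\gamma,\sigma^\gamma,\phi^{*\gamma},\sigma^{*\gamma})]_2(x)\|_{L^q}\lesssim\langle x\rangle^{1-s+\delta},\qquad|\gamma|\le n. \tag{7}$$

*Part 1.* Apply Leibniz' rule, (7), and the bounds on the derivatives of $T_t$, decreasing $q$ slightly. The norm is bounded by a constant times
$$\|\langle x\rangle^{1-s+\delta}R^{-1}\langle x/R\rangle^{-d-1}\|_{L^p}\lesssim R^{d/p-s+\delta},$$
provided $\delta$ is small enough that $(d-\delta)p>d$.

*Part 2.* Formula (5) holds for every $t$, and its right side is smooth in $t$ with values in $\mathbb H$. Since $D$ is closed, we may differentiate it. The error is then a finite sum of products of $\mathcal R^{*\gamma}[\psi_R]$, $\gamma\le\alpha$, with fields in $\mathcal M_2$. By Part 1, Hölder's inequality and (1), its norm is $\preceq R^{-d+d/p_0-s}=R^{-\beta/2-s}$.

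*Part 3.* Work at a general $t$, and let $\partial_l$ denote $\partial/\partial t_l$. We have
$$\partial_la\,\Phi_i=\partial_lQ_i+\partial_l\bar a\,e_i-a\nabla\partial_l\phi_i,\qquad a^T\Phi_j^*=Q_j^*+\bar a^Te_j.$$
Combining these with $\Xi=Q-\bar a\nabla\phi$ gives the identity
$$\begin{aligned}\Psi_{l,ji}-(\partial_l\Xi+\partial_l\bar a)_{ji}={}&e_j\cdot\partial_l\bar a\,\nabla\phi_i+\nabla\phi_j^*\cdot\partial_l\bar a\,e_i\\&+\nabla\phi_j^*\cdot\partial_lQ_i-Q_j^*\cdot\nabla\partial_l\phi_i .\end{aligned} \tag{8}$$

Apply $\partial_t^\alpha$ at $t=0$. The first two terms on the right produce elements of $\mathcal O(s)$. The other two produce div-curl products whose starred factor carries a multi-index $\gamma\le\alpha$. Integration by parts gives
$$\int\psi_R\nabla\phi_j^{*\gamma}\cdot Q_i^{\gamma'}=-\int\phi_j^{*\gamma}\nabla\psi_R\cdot Q_i^{\gamma'},$$
$$\int\psi_RQ_j^{*\gamma}\cdot\nabla\phi_i^{\gamma'}=-\int(\sigma_j^{*\gamma}\nabla\psi_R)\cdot\nabla\phi_i^{\gamma'}.$$
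The unstarred factors lie in $\mathcal M_2$. By (7) and Hölder's inequality, both integrals have $L^2(\Omega)$ norm $\preceq R^{-s}$. ∎

Put $s_m=\min(m\beta/2,1)$ and $H^\alpha={:}(\partial^\alpha P)(G){:}$. Wick ordering commutes with differentiation, so $D_l\int\psi H^\alpha=\psi H^{\alpha+1_l}$. Also,
$$\mathbb EH^\alpha=\partial^\alpha P(0)=\bar a^\alpha\qquad\text{for }1\le|\alpha|\le k.$$

**Proposition 5.** $A(0,s_k)$ holds, $\Psi\in\mathcal O(s_{k-1})$, and $\Psi_l-H^{1_l}\in\mathcal O(s_k)$.

*Proof.* Since $d\ge2$, we have $\min(s_m+\beta/2,d/2)\ge s_{m+1}$.

*Step 1: $A(k-m,s_m)$ holds for $0\le m\le k$.* This is trivial for $m=0$. Assume it for some $m<k$, and let $|\alpha|\le k-m-1$.

We claim that $\Psi^\alpha\in\mathcal O(s_m)$. For $m=0$ there is nothing to prove. For $m\ge1$ we have $1\le|\alpha+1_l|\le k-m<k$. Hence $\bar a^{\alpha+1_l}=0$ and $\Xi^{\alpha+1_l}\in\mathcal O(s_m)$, and Lemma 4(3) proves the claim.

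The Poincaré inequality, Lemma 4(2) and Lemma 1 now give $\|\int\psi_R\Xi^\alpha\|_{L^2}\preceq R^{-s_{m+1}}$. The medium $a^T$ has the same rank, so $A(k-m-1,s_{m+1})$ follows. The claim with $m=k-1$ also gives $\Psi\in\mathcal O(s_{k-1})$.

*Step 2: $\Psi_l^\alpha-H^{\alpha+1_l}\in\mathcal O(s_m)$ whenever $|\alpha|=k-m$.* Again the case $m=0$ is trivial. Assume the statement for some $m<k$.

For $|\gamma|=k-m$, the field $X_\gamma=\Xi^\gamma+\bar a^\gamma-H^\gamma$ is centered. By Step 1 and Lemma 4(2),
$$D_l\int\psi_RX_\gamma=\psi_R(\Psi_l^\gamma-H^{\gamma+1_l})$$
up to an error of norm $\preceq R^{-\beta/2-s_m}$ in $\mathbb H$. Lemma 1 and the Poincaré inequality give $X_\gamma\in\mathcal O(s_{m+1})$.

Now let $|\alpha|=k-m-1$. Lemma 4(3), applied with $A(k-m-1,s_{m+1})$, gives
$$\Psi_l^\alpha-H^{\alpha+1_l}\in X_{\alpha+1_l}+\mathcal O(s_{m+1})=\mathcal O(s_{m+1}).$$
This completes the induction. The case $m=k$ is the last assertion. ∎

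**Lemma 6.** Every observable satisfies
$$\|DF_\varepsilon-w_R:\Psi\|_{\mathbb H}\preceq R^{-\beta/2-s_k}. \tag{9}$$
For type (B), also $N_1(DF_\varepsilon-w_R:\Psi)\to0$.

*Proof.* For type (A), this is Lemma 4(2).

For type (B), put $\nabla u=T(f(\cdot/R))$ and $\nabla v=T^*(g(\cdot/R))$. Then $F_\varepsilon$ is the centered version of $\mathcal F(G)=R^{-d}\int g(\cdot/R)\cdot\nabla u$.

By the energy estimate, $\mathcal F$ is twice Fréchet differentiable under bounded perturbations of $G$, with deterministic bounds. Cameron–Martin shifts are bounded functions. Hence $F_\varepsilon$ is Malliavin differentiable, with
$$D_lF_\varepsilon=R^{-d}\,\nabla v\cdot\partial_la\,\nabla u .$$

Let $\psi_i=(\partial_i\bar u)(\cdot/R)$. Since $f+\bar a\nabla\bar u$ is divergence-free, identity (3), extended to $\psi_i$ by a cutoff, gives
$$\nabla u=\sum_i\big(\psi_i\Phi_i+\mathcal R_i[\psi_i]\big).$$
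The analogous formula holds for $\nabla v$ with $\psi_j^*=(\partial_j\bar v)(\cdot/R)$. Therefore
$$R^d(D_lF_\varepsilon-w_R:\Psi_l)=\sum_i\nabla v\cdot\partial_la\,\mathcal R_i[\psi_i]+\sum_{i,j}\mathcal R_j^*[\psi_j^*]\cdot\partial_la\,\psi_i\Phi_i .$$

Let $p\ge1$. For every $q$, the fields $\nabla v$ and $\psi_i\Phi_i$ have $\|\cdot\|_{2p,q}$ norm $O(R^{d/(2p)})$. Lemma 4(1) applies to the remainders, because $|\nabla^2\bar u|+|\nabla^2\bar v|\lesssim\langle x\rangle^{-d-1}$. Hölder's inequality gives
$$N_p(DF_\varepsilon-w_R:\Psi)\preceq R^{d/p-d-s_k}.$$
Take $p=p_0$ and $p=1$. ∎

**Proof of Theorem 1.** Both $F_\varepsilon$ and $M_\varepsilon$ are centered, and $D_lM_\varepsilon=w_R:H^{1_l}$. By (1) and (9),
$$\|F_\varepsilon-M_\varepsilon\|_{L^2}\le\big\|\big(w_R:(\Psi_l-H^{1_l})\big)_l\big\|_{\mathbb H}+C_\delta R^{-\beta/2-s_k+\delta}. \tag{10}$$
By Proposition 5 and Lemma 1, the left side is $\preceq R^{-\min(\beta/2+s_k,\,d/2)}$. This is the stated bound. ∎

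## 5. Proof of Theorem 2

### (a) The non-central regime

By Theorem 1, $F_\varepsilon-M_\varepsilon=o(\varepsilon^{k\beta/2})$ in $L^2$. We apply Major's rescaling argument [M, §4] to $M_\varepsilon$.

The random spectral measure of $G$ is $S^{1/2}(\xi)\widetilde W(d\xi)$, where $\widetilde W$ has matrix spectral measure $I\,d\xi$. Put $S_\varepsilon(\xi)=\varepsilon^{d-\beta}S(\varepsilon\xi)$. By Itô's formula for Wick polynomials and the scaling of $\widetilde W$, the variable $\varepsilon^{-k\beta/2}M_\varepsilon$ has the law of
$$\sum_{l_1,\dots,l_k}\int\hat w(-\xi_1-\dots-\xi_k):P_{l_1\dots l_k}\prod_{j=1}^k\big(S_\varepsilon^{1/2}(\xi_j)\widetilde W(d\xi_j)\big)_{l_j}.$$

The kernels converge almost everywhere by (H3). Their squares are dominated by a multiple of $|\hat w(\sum\xi_j)|^2\prod|\xi_j|^{\beta-d}$. Since $k\beta<d$, the composition formula for Riesz kernels shows that this majorant has integral
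$$C\int|\hat w(\xi)|^2|\xi|^{k\beta-d}d\xi<\infty .$$
So the kernels converge in $L^2$. This proves the convergence, with $Z=S_0^{1/2}\widetilde W$.

The limit kernel is symmetric. It is non-zero if $S_0$ is invertible and $w:P\not\equiv0$. A non-zero element of a chaos of order $k\ge2$ is not Gaussian [NP, Chapter 5].

### (b) The critical regime

Here $s_k=1$ and $\beta+2>d$. By (10) and the second part of Lemma 1, $\|F_\varepsilon-M_\varepsilon\|_{L^2}\lesssim R^{-d/2}$. So it suffices to treat $M_\varepsilon$.

By (H3), $r^\beta c(r\,\cdot)$ converges in the sense of distributions as $r\to\infty$. By (H2) and the Arzelà–Ascoli theorem, it converges uniformly on the unit sphere.

The covariance $\Sigma(x)=\mathbb E[H(x)\otimes H(0)]$ is a homogeneous polynomial of degree $k$ in the entries of $c(x)$. Hence $|\Sigma|\lesssim\langle x\rangle^{-d}$, and the limit
$$\mathcal Q_c=\lim_{r\to\infty}r^d\int_{\mathbb S^{d-1}}\Sigma(ry)\,dy \tag{11}$$
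exists. The function $A(y)=\int w(z+y)\otimes w(z)\,dz$ is Lipschitz and integrable. Therefore
$$\operatorname{Var}M_\varepsilon=R^{-d}\int\Sigma(x)\cdot A(x/R)\,dx=R^{-d}\log R\,\Big(\int w:\mathcal Q_c:w+o(1)\Big).$$

By the fourth moment theorem of Nualart and Peccati [NP, Theorem 5.2.7], it remains to show that the contractions of orders $0<m<k$ of the normalized kernel tend to zero. After rescaling, the squared norm of the $m$-th contraction is at most
$$\frac{C}{(\log R)^2}\int\frac{\prod_{i=1}^4|w(x_i)|\;dx_1\cdots dx_4}{|x_1-x_2|^{m\beta}\,|x_2-x_4|^{d-m\beta}\,|x_3-x_4|^{m\beta}\,|x_1-x_3|^{d-m\beta}}.$$
Integration in $x_2$, and likewise in $x_3$, gives $O(1+\log_+|x_1-x_4|^{-1})$. So the integral is finite, and the contractions tend to zero.

### (c) The central regime

Now $2s_{k-1}+\beta=\min(k\beta,\beta+2)>d$. By Proposition 5 and Lemma 1, $\int\omega\,d\mu_\Psi<\infty$ and $\mu_\Psi(\{0\})=0$. Hence
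$$\Theta_{ji}(x)=(2\pi)^{d/2}\int e^{ix\cdot\xi}S^{1/2}(\xi)\,Z_{\Psi_{ji}}(d\xi)$$
is a stationary, square-integrable, $\mathbb R^\kappa$-valued field. For each entry $\psi$ of $w$,
$$R^d\,\mathbb E\|\mathsf C(\psi_R\Psi)-\psi_R\Theta\|_{L^2}^2\lesssim\iint R^d|\hat\psi(R(\eta-\xi))|^2\,|S^{1/2}(\eta)-S^{1/2}(\xi)|^2\,d\eta\,\mu_\Psi(d\xi).$$
The inner integral is $O(\omega(\xi))$ by (6). It tends to zero for $\xi\ne0$ by continuity of $S$. So the right side tends to zero.

The derivative with respect to $W$ is $D^W=\mathsf CD$, and the error in (9) is $o(R^{-d/2})$. Thus $\widetilde F=R^{d/2}F_\varepsilon$ satisfies
$$D^W\widetilde F=R^{-d/2}w(\cdot/R):\Theta+o(1)\quad\text{in }L^2(\Omega\times\mathbb R^d).$$

Let $\mathcal L\ge0$ be the Ornstein–Uhlenbeck number operator. The contraction $(1+\mathcal L)^{-1}$ commutes with shifts. So the $L^1$ ergodic theorem gives
$$\Gamma:=\langle D^W\widetilde F,(1+\mathcal L)^{-1}D^W\widetilde F\rangle_{L^2(\mathbb R^d)}\to\int w:\mathcal Q:w\quad\text{in }L^1(\Omega),$$
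where
$$\mathcal Q_{ji,j'i'}=\mathbb E\big[\Theta_{ji}(0)\cdot(1+\mathcal L)^{-1}\Theta_{j'i'}(0)\big]. \tag{12}$$

Gaussian integration by parts [NP, Theorem 2.9.1] gives $\mathbb E\widetilde F^2=\mathbb E\Gamma$ and
$$\frac{d}{dy}\mathbb Ee^{iy\widetilde F}=-y\,\mathbb E[\Gamma e^{iy\widetilde F}].$$
Since $\Gamma$ converges to a constant in $L^1$, integrating this equation proves the Gaussian limit.

Finally, assume the extra hypotheses in (c), and suppose that $\mathcal Q=0$. Then $\Theta_{11}=0$, and hence $\Psi_{l,11}=\partial_la\,|\Phi_1|^2=0$ for every $l$. It follows that $\nabla a\cdot\Phi_1=0$, so $\nabla\cdot\Phi_1=0$.

A centered stationary field that is both curl-free and divergence-free vanishes, so $\Phi_1=e_1$. Then $\nabla a_0(G)=0$ almost surely. Since $G(0)$ has full support, $a_0$ is constant, a contradiction. ∎

## 6. Proof of Theorem 3

Let $Jb$ be the Taylor polynomial of order $k$ at $0$ of $t\mapsto\mathbb E\,b(G(0)+t)$. Its coefficients are Gaussian integrals of $b$ against linearly independent Hermite polynomials. So $J$ maps the matrix-valued $C_c^\infty$ functions onto the matrix polynomials of degree at most $k$. Choose a finite-dimensional subspace $\mathcal V$ on which $J$ is a bijection.

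For small $b\in\mathcal V$, take $a_0=\frac12I+b$. Then
$$\bar a(t)-\tfrac12I=\mathbb E\,b(G+t)+\mathbb E[b(G+t)\nabla\phi_t].$$
This is smooth in $(b,t)$, and the last term vanishes to second order at $b=0$. Its Taylor polynomial $\mathcal J(b)$ of order $k$ in $t$ therefore satisfies $\mathcal J(0)=0$ and $d\mathcal J(0)=J$.

The inverse function theorem solves $\mathcal J(b)=\tau P_*$, with
$$b=\tau\,(J|_{\mathcal V})^{-1}P_*+O(\tau^2). \tag{13}$$
The same argument works within symmetric matrices. ∎

## 7. Proof of Theorem 4

We build a medium whose law is unchanged by constant shifts of its long-range component, but which responds to the gradient of that component.

**Step 1: the field.** Take $G=(G_0,Y)\in\mathbb R\times\mathbb C$. The component $G_0$ has spectral density $|\xi|^{\beta-d}e^{-|\xi|^2}$. The component $Y$ is $\rho*W'$, where $W'$ is an independent circular complex white noise and
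$$\rho(x)=e^{i\theta\cdot x}\rho_0(x),\qquad\rho_0(x)=e^{-|x|^2}.$$
The vector $\theta\in\mathbb R^d$ is chosen below. Conditions (H2) and (H3) hold, and $S_0$ vanishes on the $Y$-coordinates. Put
$$U=e^{iG_0}Y,\qquad V_m=\partial_{\theta_m}Y=(ix_m\rho)*W'.$$

Let $\Pi$ be the multiplier $\xi_1^2/|\xi|^2$ on stationary fields, set to zero at $\xi=0$. For scalar $b:\mathbb C\to\mathbb R$, define
$$B_m(b)=\mathbb E\big[\partial_{\theta_m}b(U)\;\Pi b(U)\big]=\tfrac12\partial_{\theta_m}\mathbb E\big[b(U)\,\Pi b(U)\big].$$

Take $b_*(z)=\operatorname{Re}z^k$. The covariance of $b_*(U)$ is
$$\tfrac12\operatorname{Re}\Big(e^{ik\theta\cdot x}\;k!\,(\rho_0*\rho_0)^k(x)\;\mathbb Ee^{ik(G_0(x)-G_0(0))}\Big).$$
The factor multiplying $e^{ik\theta\cdot x}$ is the Fourier transform of a non-zero, finite, absolutely continuous positive measure $\nu$ that does not depend on $\theta$. Hence
$$\mathbb E[b_*(U)\,\Pi b_*(U)]=\frac12\int\frac{(\xi_1+k\theta_1)^2}{|\xi+k\theta|^2}\,\nu(d\xi).$$
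This has different limits as $\theta\to\infty$ along $e_1$ and along $e_2$. So we can fix $\theta$ and $m_0$ with $B_{m_0}(b_*)\ne0$.

**Step 2: the coefficient.** We take
$$a_0(y_0,z)=\tfrac12I+b(e^{iy_0}z),$$
with $b\in C_c^\infty$ small and symmetric-matrix-valued. Since $e^{it_0}Y$ has the same law as $Y$,
$$\bar a(t_0,t')=\bar a(0,e^{it_0}t'). \tag{14}$$

Now let $Jb$ be the Taylor polynomial of order $k$ of
$$t'\mapsto\mathbb E\,b(e^{iG_0}(Y+t'))=\mathbb E\,\tilde b(e^{iG_0}t'),\qquad \tilde b(z)=\mathbb E\,b(Y+z).$$
Averaging over $G_0$ multiplies each monomial $z^j\bar z^{j'}$ by the non-zero number $\exp(-(j-j')^2\mathbb EG_0^2/2)$. So $J$ is again onto, and $Jb_*$ is a non-zero multiple of $b_*$.

Cut off $b_*$, and correct its image under $J$ using a fixed right inverse of $J$. This gives a scalar $b_1\in C_c^\infty$ with $Jb_1=Jb_*$, arbitrarily close to $b_*$ in the Gaussian Sobolev space $W^{1,4}$. Since $B_{m_0}$ is continuous in that norm, we may assume that $B_{m_0}(b_1)\neq0$.

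Repeat the proof of Theorem 3 in the variable $t'$, with $b_1I\in\mathcal V$. By (13) and (14), we obtain a medium of rank $k$ with
$$b=\tau b_1I+O(\tau^2),\qquad P(t_0,t')=\tau\,Jb_*(t')\,I .$$

Define the symmetric matrices
$$K^m=\mathbb E\big[\Phi^T\,\partial_{\theta_m}b(U)\,\Phi\big].$$
Since $\int x_m\rho_0^2=0$, the variable $V_m(0)$ is independent of $(G_0(0),Y(0))$. Thus $\mathbb E\,\partial_{\theta_m}b(U)=0$.

By Lemma 3, $\nabla\phi_1=\mathsf T(b(U)e_1)$ is $O(\tau)$ in $\mathcal M_2$. The resolvent identity gives $e_1\cdot\nabla\phi_1=-2\tau\Pi b_1(U)+O(\tau^2)$ in $L^2$. Therefore
$$K^{m_0}_{11}=-4\tau^2B_{m_0}(b_1)+O(\tau^3).$$
Fix $\tau$ small enough that this is non-zero.

**Step 3: response to a slowly varying shift.** Take an observable of type (B), with uncentered version $\mathcal F(G_0,Y)$. Let $h$ be real with $\hat h\in C_c^\infty$, and put
$$\Lambda_R=\frac d{d\eta}\Big|_{\eta=0}\mathbb E\,\mathcal F(G_0+\eta h(\cdot/R),Y).$$
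By the Cameron–Martin formula, $\Lambda_R=\mathbb E[F_\varepsilon L_R]$, where $L_R$ lies in the first chaos and
$$\mathbb EL_R^2=C\int R^{2d}|\hat h(R\xi)|^2|\xi|^{d-\beta}e^{|\xi|^2}d\xi\lesssim R^\beta. \tag{15}$$

For this medium, shifting $G_0$ by $\eta h(\cdot/R)$ has the same effect as multiplying $Y$ by $e^{i\eta h(\cdot/R)}$. Moreover $e^{-i\eta h(\cdot/R)}W'$ has the same law as $W'$. So the expectation defining $\Lambda_R$ equals $\mathbb E\,\mathcal F(G_0,Y_\eta)$, where
$$Y_\eta(x)=\int e^{i\eta(h(x/R)-h(y/R))}\rho(x-y)\,W'(dy).$$

The kernel of $Y_\eta-Y$ is a Schwartz function of $(x,y)$ that depends smoothly on $\eta$. By Sobolev embedding, $\eta\mapsto Y_\eta-Y$ is differentiable in $L^2(\Omega;L^\infty)$. Let $\dot Y$ be its derivative at $0$. The Fréchet differentiability of $\mathcal F$ gives
$$\Lambda_R=\mathbb E\int D_YF_\varepsilon\cdot\dot Y .$$

Taylor expansion of $h$ and local Sobolev embedding give
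$$R\dot Y=\sum_m(\partial_mh)(\cdot/R)\,V_m+e_R,\qquad\sup_x\|[e_R]_\infty(x)\|_{L^2(\Omega)}\lesssim R^{-1}.$$
We also have $N_1(w_R:\Psi)\lesssim1$, and $N_1(DF_\varepsilon-w_R:\Psi)\to0$ by Lemma 6. Stationarity then yields
$$R\Lambda_R\to\sum_m\int\partial_mh\;w:K^m. \tag{16}$$

**Step 4: choice of the observable.** The non-zero tensor $K^m_{ji}$ is symmetric in $(j,i)$, so it cannot also be antisymmetric in $(m,i)$. Hence there are an index $j$ and a symmetric matrix $A$ with $\sum_{m,i}K^m_{ji}A_{mi}\neq0$.

Choose $\bar u,\bar v\in C_c^\infty$ equal near $0$ to $\frac12x\cdot Ax$ and $x_j$ respectively. Set $f=-\bar a\nabla\bar u$ and $g=-\bar a\nabla\bar v$. Then $\sum_m\partial_m(w:K^m)$ does not vanish at $0$. By density, some admissible $h$ makes the limit in (16) non-zero.

By (15) and the Cauchy–Schwarz inequality, the first chaos of $F_\varepsilon$ has norm $\gtrsim R^{-1-\beta/2}$.

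The stated consequences follow by comparing exponents, since $M_\varepsilon$ is orthogonal to the first chaos. At the endpoint $k\beta=\beta+2<d$, the limit in Theorem 2(a) would be zero, because $P$ involves only the $Y$-coordinates. This contradicts $\liminf\varepsilon^{-k\beta}\operatorname{Var}F_\varepsilon>0$. ∎

## References

[BGMP] G. Bal, J. Garnier, S. Motsch, V. Perrier, Random integrals and correctors in homogenization, *Asymptot. Anal.* 59 (2008).

[BM] P. Breuer, P. Major, Central limit theorems for non-linear functionals of Gaussian fields, *J. Multivariate Anal.* 13 (1983).

[DFG] M. Duerinckx, J. Fischer, A. Gloria, Scaling limit of the homogenization commutator for Gaussian coefficient fields, *Ann. Appl. Probab.* 32 (2022), 1179–1209. Numbering as in arXiv:1910.04088.

[DGO] M. Duerinckx, A. Gloria, F. Otto, Robustness of the pathwise structure of fluctuations in stochastic homogenization, *Probab. Theory Related Fields* 178 (2020); arXiv:1807.11781.

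[DM] R. L. Dobrushin, P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[DO] M. Duerinckx, F. Otto, Higher-order pathwise theory of fluctuations in stochastic homogenization, *Stoch. PDE Anal. Comput.* 8 (2020); arXiv:1903.02329.

[GB] Y. Gu, G. Bal, Random homogenization and convergence to integrals with respect to the Rosenblatt process, *J. Differential Equations* 253 (2012).

[GNO] A. Gloria, S. Neukamm, F. Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, *Anal. PDE* 14 (2021); arXiv:1910.05530.

[HH] H.-C. Ho, T. Hsing, Limit theorems for functionals of moving averages, *Ann. Probab.* 25 (1997).

[LNZH] A. Lechiheb, I. Nourdin, G. Zheng, E. Haouala, Convergence of random oscillatory integrals in the presence of long-range dependence and application to homogenization, arXiv:1607.01166.

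[LOTT] P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, *Invent. Math.* 237 (2024).

[M] P. Major, Non-central limit theorem for non-linear functionals of vector valued Gaussian stationary random fields, arXiv preprint (2019).

[MM] M. McAuley, S. Muirhead, Limit theorems for the number of sign and level-set clusters of the Gaussian free field, arXiv:2501.14707.

[NP] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.

[NZ] D. Nualart, G. Zheng, Oscillatory Breuer–Major theorem with application to the random corrector problem, arXiv:1904.09467.

[T] M. S. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, *Z. Wahrsch. Verw. Gebiete* 50 (1979).
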